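\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
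\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Dbcoh}{D^b_{\mathrm{coh}}}
\newcommand{\Dqc}{D_{\mathrm{QCoh}}}
\newcommand{\et}{\textup{\'et}}

\title{Stable semiorthogonal indecomposability without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A scheme $Y$ is noncommutatively stably semiorthogonally indecomposable (NSSI) if semiorthogonal decompositions of proper $\Perf(Y)$-linear categories with a generator are automatically linear. Pirozhkov proved this for schemes finite over an abelian variety. We prove it for every quasi-compact separated scheme with a morphism to an abelian variety that contracts no proper curve, in particular for schemes affine over an abelian variety. No generator is needed, and the properness of the category can be replaced by a weak residual condition. With no condition at all on the category, the property holds if and only if $\OO_Y$ generates $\Perf(Y)$. This settles both questions left by the erratum to Pirozhkov's paper. For residually proper categories with a generator we give a topological criterion, which is sufficient over any field and necessary for schemes of finite type in characteristic zero. In characteristic two it produces a smooth projective NSSI threefold with trivial Albanese variety.
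\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Semiorthogonal decompositions are the usual way of cutting the derived category of a variety into simpler pieces. Some varieties have no such decompositions, for instance those whose canonical bundle is trivial, see \cite{Bri99}, or globally generated, see \cite{KO15}. Pirozhkov \cite{Pir23} discovered that certain varieties $Y$ have a much stronger property, which constrains the decompositions of other categories on which $\Perf(Y)$ acts.

Let $Y$ be a quasi-compact separated scheme over a field $\kk$, and let $\fD$ be a $\Perf(Y)$-linear category in the sense of \cite{Per19}. We write $D\cdot F$ for the action of $F\in\Perf(Y)$ on $D\in\fD$. A subcategory $\mA\subset\fD$ is called \emph{$Y$-linear} if $\mA\cdot F\subset\mA$ for all $F$.

\begin{definition}[{\cite[Definition~1.3]{Pir23}}]\label{def:nssi}
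The scheme $Y$ is \emph{NSSI} if, whenever $\fD$ is proper over $Y$ and has a classical generator, all left admissible subcategories of $\fD$ are $Y$-linear.
\end{definition}

The main theorem of \cite{Pir23} says that a scheme with a finite morphism to an abelian variety is NSSI. It has been applied to irregular surfaces in \cite{Oka23} and to hyperelliptic varieties in \cite{BDN24}. It was first stated for affine morphisms, but that statement was withdrawn in an erratum, because the proof uses the openness of the condition that a member of a family of objects lies in $\mA$. Without properness this openness fails: in the family of objects of $\Perf(\mathbb{G}_m)$ given by the graph of $\mathbb{G}_m\subset\mathbb{A}^1$, only the member over $0\in\mathbb{A}^1$ lies in the zero subcategory. The erratum thus leaves the affine case open. It also raises the problem of removing both hypotheses on $\fD$ from Definition~\ref{def:nssi} when $Y$ is an abelian variety.

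We answer both questions. The following notion will take the place of properness.

\begin{definition}\label{def:residual}
A $\kk$-linear category $\fD$ is \emph{residually proper} if for every nonzero $D\in\fD$ there are a field extension $K\supset\kk$ and an exact $\kk$-linear functor $M\colon\fD\to\Perf(K)$ with $M(D)\neq0$.
\end{definition}

This condition does not involve $Y$. It holds for categories proper over $Y$, for $\Perf(X)$ with $X$ quasi-compact and quasi-separated, and for $\Dbcoh(X)$ with $X$ of finite type (Lemma~\ref{lem:examples}). In the last two cases the theorem below therefore applies to an arbitrary morphism $X\to Y$.

\begin{theorem}[= Theorem~\ref{impl:abelian}]\label{thm:abelian}
Let $Y$ be a quasi-compact separated scheme over $\kk$ that admits a morphism to an abelian variety whose geometric fibers contain no proper curves. Then every left admissible subcategory of a residually proper $\Perf(Y)$-linear category is $Y$-linear. In particular, every scheme with an affine morphism to an abelian variety is NSSI.
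\end{theorem}

Here $Y$ need not be of finite type and no generator is required. Some finiteness condition on the category is unavoidable, already for an elliptic curve.

\begin{theorem}[= Theorem~\ref{impl:unrestricted}]\label{thm:unrestricted}
Let $Y$ be a quasi-compact separated scheme over $\kk$. All left admissible subcategories of all $\Perf(Y)$-linear categories are $Y$-linear if and only if $\OO_Y$ is a classical generator of $\Perf(Y)$. The same is true if only categories with a classical generator are considered. These conditions fail whenever $Y$ contains a proper curve.
\end{theorem}

It is then natural to ask exactly which schemes behave as in Theorem~\ref{thm:abelian}. We call $Y$ \emph{strongly NSSI} if Definition~\ref{def:nssi} holds with ``residually proper'' in place of ``proper over $Y$''. Such a scheme is NSSI. Fix a prime $\ell$ invertible in $\kk$. We call a connected proper scheme $Z$ over an algebraically closed field \emph{$1$-acyclic} if $H^1_\et(Z,\QQ_\ell)=0$ and, when the characteristic is $p>0$, also $H^1_\et(Z,\FF_p)=0$. Consider the condition
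\begin{equation}\label{eq:star}\tag{$*$}
\parbox{0.82\textwidth}{for every algebraically closed field $K\supset\kk$, every morphism from a $1$-acyclic $K$-scheme to $Y_K$ has a single point as its image.}
\end{equation}

\begin{theorem}[= Theorems~\ref{impl:criterion} and~\ref{impl:converse}]\label{thm:criterion}
Let $Y$ be a quasi-compact separated scheme over $\kk$.
\begin{enumerate}
\item If $Y$ satisfies \eqref{eq:star}, then it is strongly NSSI.
\item If $\kk$ has characteristic zero and $Y$ is of finite type, then $Y$ is strongly NSSI if and only if it satisfies \eqref{eq:star}. If $Y$ is moreover smooth, this is equivalent to $Y$ being NSSI.
\end{enumerate}
\end{theorem}

The coefficients $\FF_p$ matter: Example~\ref{ex:igusa} is a smooth projective NSSI threefold in characteristic two whose first Betti number is zero. Example~\ref{ex:ribbon} shows that smoothness is needed in the last assertion. We do not know whether \eqref{eq:star} is necessary in positive characteristic.

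Our method is to deform functors $\fD\to\Perf(K)$ instead of objects of $\fD$. Such functors inherit semiorthogonal decompositions, as in \cite[Lemma~3.7]{KS22}, and they give rise to coherent complexes with \emph{proper} support however large $Y$ is. The remaining ingredients build on earlier ideas. Invariance of decompositions under $\Pic^0$ is due to Kawatani and Okawa \cite{KO15}, and combining it with the Fourier--Mukai transform is the idea of \cite{Pir23}. Twisting the projections of a skyscraper sheaf by line bundles on a thickening of their support is used for smooth proper varieties in \cite{Pir26}. In Section~\ref{sec:covers} we iterate such an argument along a tower of \'etale covers.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} sets up the functors just mentioned. Theorems~\ref{thm:abelian} and~\ref{thm:unrestricted} are proved in Section~\ref{sec:abelian}. The first part of Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:covers}, and the second in Section~\ref{sec:converse}.

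\subsubsection*{Notation and conventions}
The scheme $Y$ is always quasi-compact and separated. Linear categories are small idempotent-complete stable $\infty$-categories. Tensor products, pullbacks and pushforwards are derived, but $\sEnd(\mF)$ is the ordinary endomorphism sheaf of a sheaf $\mF$. A complex $E$ on $Y$ is \emph{acyclic} if $\RG(Y,E)=0$. Its \emph{total cohomology sheaf} is $\bigoplus_i\mathcal{H}^i(E)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on decompositions and linear categories}
We refer to \cite[Sections~2--4]{Per19} for the following facts. A left admissible subcategory $\mA\subset\fD$ gives a semiorthogonal decomposition $\fD=\langle\mA,\mB\rangle$ with $\mB={}^\perp\mA$, and a triangle of $\kk$-linear endofunctors
\[
\beta\longrightarrow\mathrm{id}_\fD\longrightarrow\alpha,
\]
where $\beta$ is the right projection to $\mB$ and $\alpha$ is the left projection to $\mA$. We have $\mA=\ker\beta$ and $\mB=\ker\alpha$. The projections of a classical generator of $\fD$ are classical generators of the components. If $\mA$ is $Y$-linear, then so is $\mB$, because perfect complexes are dualizable. In that case $\beta(D\cdot F)\simeq\beta(D)\cdot F$.

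For a field extension $K\supset\kk$, the category $\fD_K=\fD\otimes_\kk\Perf(K)$ is $\Perf(Y_K)$-linear and has the decomposition $\langle\mA_K,\mB_K\rangle$, compatible with the projections. The categories $\fD_K$, $\mA_K$, $\mB_K$ are classically generated by the images of $\fD$, $\mA$, $\mB$. A $\kk$-linear functor $\fD\to\Perf(K)$ extends to a $K$-linear functor on $\fD_K$.

The mapping object $\sHom(D,D')\in\Dqc(Y)$ is characterized by
\[
\RG(Y,\sHom(D,D')\otimes F)\simeq\RHom(D,D'\cdot F),\qquad F\in\Perf(Y).
\]
The category $\fD$ is proper over $Y$ if all mapping objects are perfect.

\begin{lemma}\label{lem:examples}
Let $X$ be a quasi-compact quasi-separated $\kk$-scheme. Every category proper over $X$, and in particular $\Perf(X)$, is residually proper. If $X$ is of finite type, so is $\Dbcoh(X)$.
\end{lemma}

\begin{proof}
For $D\neq0$ the perfect complex $\sHom(D,D)$ is nonzero, so it has a nonzero fiber at some point $x\colon\Spec K\to X$. Take $M=x^*\sHom(D,-)$. For $0\neq D\in\Dbcoh(X)$, choose a closed point $x\in\supp D$ and a perfect complex $Q$ with support $\{x\}$, for example a Koszul complex extended by zero. Take $M=\RG(X,-\otimes Q)$.
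\end{proof}

\subsection{Finite functors and their supports}
Let $K\supset\kk$ be a field. We call a $K$-linear exact functor $N\colon\fD_K\to D(K)$ \emph{finite} if its values lie in $\Perf(K)$. Recall that $\Dqc(Y_K)$ is the ind-completion of $\Perf(Y_K)$, and that $\Perf(Y_K)$ is self-dual. So for any $K$-linear exact $N$ and any $D\in\fD_K$ there is a unique complex $N_D\in\Dqc(Y_K)$ with a functorial isomorphism
\[
\RG(Y_K,N_D\otimes F)\simeq N(D\cdot F),\qquad F\in\Perf(Y_K).
\]
This construction is exact in $N$ and in $D$, and $N_{D\cdot F}\simeq N_D\otimes F$.

\begin{lemma}\label{lem:support}
If $N$ is finite, then the total cohomology sheaf of $N_D$ is a coherent sheaf on a closed subscheme of $Y_K$ which is proper over $K$.
\end{lemma}

\begin{proof}
We use the following known fact. If $X$ is proper over $K$, $E\in\Dqc(X)$, and $\RG(X,E\otimes F)\in\Perf(K)$ for all perfect $F$, then $E\in\Dbcoh(X)$. See \cite[More on Morphisms, Section ``Characterizing pseudo-coherent complexes, II'']{Sta}; the projective case goes back to \cite[Theorem~A.1]{BVdB03}.

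By \cite[Appendix~C]{TT90} there is an affine morphism $h\colon Y_K\to Y_0$ to a separated $K$-scheme of finite type. Choose a Nagata compactification $j\colon Y_0\hookrightarrow X$. After a blow-up its boundary is the support of an effective Cartier divisor, so $j$ is affine. By the projection formula, the quoted fact applies to $j_*h_*N_D$. Hence, if $\mF$ is the total cohomology sheaf of $N_D$, the sheaf $j_*h_*\mF$ is coherent. Local equations of the boundary act on it invertibly, so by Nakayama's lemma its support misses the boundary. Thus $h_*\mF$ is coherent with proper support. The image of $h_*\OO_{Y_K}\to\sEnd(h_*\mF)$ is then a coherent algebra with proper support, and its relative spectrum is the required subscheme.
\end{proof}

Given $\fD=\langle\mA,\mB\rangle$ and a finite functor $M$ on $\fD_K$, we always write
\[
M'=M\circ\beta,\qquad M''=M\circ\alpha.
\]
These are finite functors that vanish on $\mA_K$ and on $\mB_K$ respectively, and they form a triangle $M'\to M\to M''$. The next lemma shows that a failure of linearity is visible on a functor concentrated over one point.

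\begin{lemma}\label{lem:test}
Let $\fD=\langle\mA,\mB\rangle$ be a residually proper $\Perf(Y)$-linear category, and assume that $\mA$ is not $Y$-linear. Let $f\colon Y\to S$ be a morphism to a separated $\kk$-scheme of finite type. Then there exist an algebraically closed field $K\supset\kk$, a closed point $s\in S_K$, a finite functor $M$ on $\fD_K$ and an object $A\in\mA_K$ such that:
\begin{enumerate}
\item $M=M^0(-\cdot f^*Q)$, where $M^0$ is a finite functor and $Q\in\Perf(S_K)$ is supported at $s$. In particular, every $M_D$ is supported in $f^{-1}(s)$.
\item The complex $M'_A$ is nonzero and acyclic. In particular, its support has positive dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A\in\mA$ and $F\in\Perf(Y)$ with $B:=\beta(A\cdot F)\neq0$. Choose a field $K$, which we may take algebraically closed, and a finite functor $M^0$ on $\fD_K$ with $M^0(B)\neq0$. The complex $f_*M^0_B$ has nonzero global cohomology, and it lies in $\Dbcoh(S_K)$ by Lemma~\ref{lem:support}. Let $s$ be a closed point of its support, let $Q$ be a perfect complex with support $\{s\}$, and define $M$ by (1). Then $\RG(M'_A)=M(\beta A)=0$, whereas
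\[
\RG(M'_A\otimes F)=M(B)=\RG(S_K,f_*M^0_B\otimes Q)\neq0.
\]
Finally, an acyclic complex with finite support is zero.
\end{proof}

\section{NSSI property via finite functors}\label{sec:abelian}

In this section, we prove Theorems~\ref{thm:abelian} and~\ref{thm:unrestricted}. We begin with the abelian variety itself.

\begin{proposition}\label{prop:abelian}
Let $T$ be an abelian variety over $\kk$. Every left admissible subcategory $\mA$ of a residually proper $\Perf(T)$-linear category $\fD$ is $T$-linear.
\end{proposition}

\begin{proof}
Suppose not, and take $K$, $M$, $A$ from Lemma~\ref{lem:test} applied to $f=\mathrm{id}_T$. For $E\in\Perf(T_K)$ let $\widehat E$ be its Fourier--Mukai transform, a perfect complex on the dual abelian variety. The fiber of $\widehat E$ at a point $P\in\Pic^0(T_K)$ is $\RG(E\otimes P)$. Let $h(E)$ and $r(E)$ be the total dimensions of the cohomology of the fibers of $\widehat E$ at the origin and at the generic point. We have:
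\begin{enumerate}
\item[(i)] if $h(E)=0$, then $r(E)=0$, since the support of $\widehat E$ is closed;
\item[(ii)] if $E$ has finite support, then $h(E)=r(E)$, since $E\otimes P\simeq E$ for all $P$;
\item[(iii)] $r(E\otimes P)=r(E)$, since twisting $E$ by $P$ translates $\widehat E$.
\end{enumerate}

For any $D\in\fD_K$, consider the morphisms
\[
M'_D\longleftarrow M'_{\beta D}\longrightarrow M_{\beta D}.
\]
These complexes are perfect by Lemma~\ref{lem:support}. The cones of the two morphisms are $M'_{\alpha D}$ and $M''_{\beta D}$, and both are acyclic because $\beta\alpha=\alpha\beta=0$. By (i), the three complexes have the same value of $h$ and the same value of $r$. The last one is supported at a point, so (ii) gives
\[
h(M'_D)=r(M'_D)\qquad\text{for all }D\in\fD_K.
\]
Applying this to $D=A\cdot P$ and using (iii) and (i), we get
\[
h(M'_A\otimes P)=r(M'_A\otimes P)=r(M'_A)=0
\]
for every $P\in\Pic^0(T_K)$. So the transform of $M'_A$ vanishes at all closed points and is zero. The transform is an equivalence by \cite{Muk81}, hence $M'_A=0$, a contradiction.
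\end{proof}

\begin{theorem}[= Theorem~\ref{thm:abelian}]\label{impl:abelian}
Let $f\colon Y\to T$ be a morphism to an abelian variety whose geometric fibers contain no proper curves. Then every left admissible subcategory $\mA$ of a residually proper $\Perf(Y)$-linear category $\fD$ is $Y$-linear. In particular, every scheme with an affine morphism to an abelian variety is NSSI.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:abelian}, the subcategory $\mA$ is linear for the action of $\Perf(T)$ through $f^*$. Suppose that it is not $Y$-linear, and apply Lemma~\ref{lem:test} to $f$. Since $\mA_K$ is $T_K$-linear, for every closed point $t\neq s$ of $T_K$ and every $D\in\fD_K$ we have
\[
M'(D\cdot f^*\OO_t)\simeq M^0\bigl(\beta(D)\cdot f^*(\OO_t\otimes Q)\bigr)=0.
\]
Taking $D=A\cdot F$ for all $F\in\Perf(Y_K)$, we obtain $M'_A\otimes f^*\OO_t=0$.

By Lemma~\ref{lem:support}, the support of $M'_A$ is proper over $K$. Let $y$ be a closed point of it. Nakayama's lemma, applied to the top nonzero cohomology of the stalk of $M'_A$ at $y$, shows that $M'_A\otimes f^*\OO_{f(y)}\neq0$. Hence $f(y)=s$. So the fiber $f^{-1}(s)$ contains the support of $M'_A$, which is proper of positive dimension. This contradicts the hypothesis.

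A scheme affine over $T$ is quasi-compact and separated, and its fibers contain no proper curves. The last claim therefore follows from Lemma~\ref{lem:examples}.
\end{proof}

\begin{remark}
Theorem~\ref{impl:abelian} applies to semiabelian varieties, to the universal vector extension of an abelian variety, and to separated schemes quasi-finite over any of these.
\end{remark}

We now show that residual properness cannot be omitted.

\begin{theorem}[= Theorem~\ref{thm:unrestricted}]\label{impl:unrestricted}
The following conditions on $Y$ are equivalent, and they fail if $Y$ contains a proper curve.
\begin{enumerate}
\item Every left admissible subcategory of a $\Perf(Y)$-linear category is $Y$-linear.
\item The same holds for $\Perf(Y)$-linear categories with a classical generator.
\item The sheaf $\OO_Y$ is a classical generator of $\Perf(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
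The objects $F$ with $\mA\cdot F\subset\mA$ form a thick subcategory containing $\OO_Y$. So (3) implies (1), which implies (2).

Assume (2). Let $\Pi$ be the right projection of $\Dqc(Y)$ onto the localizing subcategory generated by $\OO_Y$. It commutes with direct sums because $\OO_Y$ is compact. Let $G$ be a classical generator of $\Perf(Y)$, see \cite[Theorem~3.1.1]{BVdB03}, and let $\Theta=G\otimes-$. Put
\[
E=\bigoplus_w w(G)\in\Dqc(Y),
\]
where $w$ runs through all finite words in $\Pi$ and $\Theta$, including the empty one. Let $\fD$ be the thick subcategory generated by $E$. Both $\Pi E$ and $\Theta E$ are direct summands of $E$, so $\fD$ is preserved by $\Pi$ and by $\Theta$. Stability under $\Theta$ makes $\fD$ a $\Perf(Y)$-linear category.

The subcategory $\mA\subset\fD$ of acyclic complexes is left admissible, with left projection $D\mapsto\cone(\Pi D\to D)$. By (2) it is $Y$-linear. Then every $A\in\mA$ satisfies $\RG(A\otimes F)=0$ for all perfect $F$, so $\mA=0$. Hence $G\simeq\Pi G$ lies in the localizing subcategory generated by $\OO_Y$. Being compact, it lies in the thick subcategory generated by $\OO_Y$. This proves (3).

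Suppose that $C\to Y$ is a finite morphism from a connected regular proper curve. Classical generators pull back to classical generators along affine morphisms, see \cite[Lemma~2.2]{Pir23}. So (3) would imply that $\OO_C$ generates $\Perf(C)$. But the cohomology sheaves of any object of the thick subcategory generated by $\OO_C$ are semistable vector bundles of degree zero.
\end{proof}

\section{NSSI property via \'etale covers}\label{sec:covers}

In this section, we prove the first part of Theorem~\ref{thm:criterion}. There is no longer a map to an abelian variety, so we use torsion line bundles and \'etale covers on the formal neighborhood of the support of $M'$. We lift $M'$ to such covers for as long as possible, and show that the process stops at a scheme with $1$-acyclic components.

\begin{proposition}\label{prop:cover}
Let $Y$ be a separated scheme of finite type over an algebraically closed field $K$, and let $\fD=\langle\mA,\mB\rangle$ be a $\Perf(Y)$-linear category. Let $G=G_\mA\oplus G_\mB$ be a sum of classical generators of the components. Let $M$ be a finite functor such that $M_G$ has finite support. Denote by $\mF$ the total cohomology sheaf of $M'_G\oplus M_G\oplus M''_G$, and by $V\subset Y$ its scheme-theoretic support. Then there is a finite surjective morphism $Z\to V$ such that all connected components of $Z$ are $1$-acyclic.
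\end{proposition}

\begin{proof}
By Lemma~\ref{lem:support}, the sheaf $\mF$ is coherent and $V$ is proper.

\emph{Step 1: Functors as modules.}
Let $\fM$ be the presentable category of all $K$-linear exact functors $\fD\to D(K)$. The category $\Dqc(Y)$ acts on it, with $(F\otimes N)(D)=N(D\cdot F)$ for perfect $F$. The functor $N\mapsto N_G$ is right adjoint to $F\mapsto F\otimes\RHom(G,-)$. It is conservative, and it commutes with colimits and with the action. By the Barr--Beck--Lurie theorem \cite[Theorem~4.7.3.5 and Proposition~4.8.5.8]{Lur}, it identifies $\fM$ with the category of modules in $\Dqc(Y)$ over the algebra $\mR=\sHom(G,G)$.

The two idempotents of $G$ split the underlying complex of an $\mR$-module $E$ as $E_\mA\oplus E_\mB$. The complex $E_\mA$ is acyclic exactly when the corresponding functor vanishes on $\mA$, and similarly for $\mB$. If $N_1$ vanishes on $\mA$, then $N_1\simeq N_1\circ\beta$, and adjunction gives $\RHom(N_1,N_2)\simeq\RHom(N_1|_\mB,N_2|_\mB)$. Therefore
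\begin{equation}\label{eq:orth}
E_\mA\text{ and }E'_\mB\text{ are acyclic}\quad\Longrightarrow\quad\RHom(E,E')=0.
\end{equation}
Let $X'\to X\to X''$ be the triangle of $\mR$-modules corresponding to $M'\to M\to M''$. Thus $X'_\mA$ and $X''_\mB$ are acyclic, and $X$ has finite support.

\emph{Step 2: Change of rings.}
We consider Noetherian formal schemes $g\colon\fZ\to Y$ obtained from $Y$ by finitely many operations of two kinds: completing along a closed subscheme, and passing to a finite \'etale cover. Their subschemes of definition are finite over $Y$. Put $\mS=g_*\OO_\fZ$. Let $\fM(\mS)$ be the presentable category of $\mR$-modules in the derived category of \emph{all} sheaves of $\mS$-modules on $Y$. So $\fM$ is a full subcategory of $\fM(\OO_Y)$. The two operations behave as follows.
\begin{enumerate}
\item[(a)] The completion $\mS\to\widehat\mS$ along a coherent ideal $J$ is flat and is an isomorphism modulo each power of $J$. Hence $E\to\widehat\mS\otimes_\mS E$ is an isomorphism if a power of $J$ kills the cohomology sheaves of $E$. Restriction of scalars is therefore an equivalence between the full subcategories of such objects in $\fM(\widehat\mS)$ and in $\fM(\mS)$.
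\item[(b)] If $\mS\to\mT$ comes from a finite \'etale cover, then $\mT$ is a direct factor of $\mT\otimes_\mS\mT$. So the counit $\mT\otimes_\mS E\to E$ splits for every $E\in\fM(\mT)$, and $\RHom_{\fM(\mT)}(E,E')$ is a direct summand of $\RHom_{\fM(\mS)}(E,E')$.
\end{enumerate}
Call a complex of $\mS$-modules \emph{small} if its total cohomology sheaf is coherent over $\OO_Y$ and is killed by an ideal of definition. By (a), (b) and induction, \eqref{eq:orth} holds for small objects of $\fM(\mS)$.

Define a \emph{model} to be a formal scheme $\fZ$ as above, together with a lift of $X'\to X\to X''$ to $\fM(\mS)$, such that the kernel of the action map $\mS\to\sEnd(\mF)$ is an ideal of definition. By (a), any lift consisting of small objects becomes a model after completing along this kernel, and the image of the action map does not change. In particular, models exist. The image of the action map of a model is a coherent subalgebra $g_*\OO_Z\subset\sEnd(\mF)$, where $Z\subset\fZ$ is a subscheme of definition. The morphism $Z\to V$ is finite and surjective.

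Since $\sEnd(\mF)$ is coherent, we can fix a model for which $g_*\OO_Z$ is maximal. We will show that this $Z$ works. From now on, $X'$, $X$, $X''$ denote the lifts. By (a), the object $X$ is a module over the completion of $\fZ$ along the finite set $g^{-1}(\supp X)$. That completion is given by a product of complete local rings with residue field $K$, so line bundles and finite \'etale covers are trivial on it. It follows that:
\begin{enumerate}
\item[(c)] $L\otimes X\simeq X$ for every line bundle $L$ on $\fZ$, and $X$ lifts to $\fM(\mT)$ for every finite \'etale cover of $\fZ$.
\end{enumerate}
Here we regard line bundles on $\fZ$ as invertible $\mS$-modules.

\emph{Step 3: Invariance under torsion line bundles.}
Let $\Gamma$ be the maximal divisible subgroup of $H^1_\et(Z,\mu_{\ell^\infty})$. It is isomorphic to $(\QQ_\ell/\ZZ_\ell)^b$, where $b=\dim H^1_\et(Z,\QQ_\ell)$. \'Etale torsors extend uniquely from $Z$ to $\fZ$, which gives a homomorphism $\Gamma\to\Pic(\fZ)$, $\gamma\mapsto L_\gamma$. We claim that
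\begin{equation}\label{eq:inv}
L_\gamma\otimes X'\simeq X'\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Since subschemes of definition are affine over $Y$, a small complex is the pushforward of its pullback along the flat morphism of ringed spaces $\fZ\to(Y,\mS)$. By \cite[Proposition~5.3.1]{AJL99}, a bounded complex on $\fZ$ with quasi-coherent torsion cohomology is isomorphic to a bounded complex of quasi-coherent torsion sheaves. When the cohomology is coherent, we may pass to a quasi-isomorphic coherent subcomplex. Thus $X'_\mA\oplus X''_\mB$ is the pushforward of some $E\in\Dbcoh(Z_n)$, where $Z_n\subset\fZ$ is a sufficiently large thickening of $Z$.

The Picard scheme of the proper scheme $Z_n$ exists by \cite{Mur64}, and its group of components is finitely generated by \cite[XIII, Th\'eor\`eme~5.1]{SGA6}. Hence the divisible group $\Gamma$ maps to $\Pic^0(Z_n)$. The Zariski closure $P$ of its image is a connected algebraic group, because $\Gamma$ has no nontrivial finite quotients. By semicontinuity, applied on an fppf cover of $P$ carrying a universal line bundle, the condition $\RG(Z_n,E\otimes L)=0$ defines an open subset $U\subset P$. It contains the origin.

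Suppose that $\gamma$ maps to $U$. Then $(L_\gamma\otimes X')_\mA$ and $(L_\gamma\otimes X'')_\mB$ are acyclic, so \eqref{eq:orth} gives
\[
\RHom\bigl(X'\oplus(L_\gamma\otimes X'),\;X''\oplus(L_\gamma\otimes X'')\bigr)=0.
\]
By (c), the triangle $X'\to X\to X''$ and its twist by $L_\gamma$ are two decompositions of the same object. The vanishing above makes them isomorphic, so \eqref{eq:inv} holds for this $\gamma$. For an arbitrary $\gamma$, the dense image of $\Gamma$ meets the nonempty open set $U\cap(\gamma-U)$. Hence $\gamma$ is a sum of two elements that map to $U$, and \eqref{eq:inv} follows.

\emph{Step 4: Lifting to a cover.}
Suppose that some component of $Z$ is not $1$-acyclic. We first find a torsor over $\fZ$, nontrivial over $Z$, whose algebra $\mT$ has the following property: in $\fM(\mS)$, the object $\mT\otimes_\mS X'$ is an iterated extension of copies of $X'$.

If $b>0$, take $\gamma\in\Gamma$ of order $\ell$. It comes from a nontrivial $\mu_\ell$-torsor, with $\mT\simeq\bigoplus_{i=0}^{\ell-1}L_{i\gamma}$, and the property follows from \eqref{eq:inv}. Otherwise the characteristic is $p>0$ and there is a nontrivial $\ZZ/p$-torsor. Then $\mT$ is the bundle associated with the regular representation of $\ZZ/p$, which is unipotent. So $\mT$ is an iterated extension of copies of $\mS$, and the property holds again.

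Using (c), lift $X$ to an object $\widetilde X\in\fM(\mT)$. Since $\fM(\mT)$ is presentable, there is a triangle
\[
\widetilde X'\longrightarrow\widetilde X\longrightarrow\widetilde X''
\]
in which $\widetilde X'$ belongs to the localizing subcategory generated by $\mT\otimes_\mS X'$ and $\widetilde X''$ is right orthogonal to that subcategory. Restrict scalars to $\mS$. By the choice of $\mT$, the object $\widetilde X'$ then lies in the localizing subcategory generated by $X'$. By adjunction, $\RHom_{\fM(\mS)}(X',\widetilde X'')=0$. A decomposition of $X$ with these two properties is unique, and $X'\to X\to X''$ is one by \eqref{eq:orth}. So we have lifted our triangle to $\fM(\mT)$, and the lift consists of small objects.

The resulting model has the image of $\mT\to\sEnd(\mF)$ as its subalgebra. This image contains $g_*\OO_Z$, so by maximality it equals $g_*\OO_Z$. The homomorphism of $\mS$-algebras $\mT\to g_*\OO_Z$ is then a section of the torsor over $Z$, a contradiction.
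\end{proof}

\begin{theorem}[= Theorem~\ref{thm:criterion}(1)]\label{impl:criterion}
If $Y$ satisfies \eqref{eq:star}, then $Y$ is strongly NSSI.
\end{theorem}

\begin{proof}
Let $\fD=\langle\mA,\mB\rangle$ be residually proper with a classical generator, and suppose that $\mA$ is not $Y$-linear. By \cite[Appendix~C]{TT90}, we can write $Y=\varprojlim_{i\geq0}Y_i$ over a directed set, where the $Y_i$ are separated of finite type over $\kk$ and the transition maps are affine. Apply Lemma~\ref{lem:test} to $Y\to Y_0$. Define $G\in\fD_K$, the sheaf $\mF$ and the proper subscheme $V\subset Y_K$ as in Proposition~\ref{prop:cover}.

The support of $M_G$ is proper and lies in an affine fiber, so it is finite. Since $G$ generates $\fD_K$, the scheme $V$ contains the support of $M'_A$, so $\dim V>0$. The structure sheaf of $V$ is coherent over $(Y_0)_K$ and is the union of the images of the structure sheaves of the $(Y_i)_K$. Hence $V\to(Y_i)_K$ is a closed immersion for some $i$.

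Regard $\fD_K$ as linear over this $(Y_i)_K$. This replaces $\mF$ by its pushforward and does not change $V$. Proposition~\ref{prop:cover} now gives a finite surjection $Z\to V$ with $1$-acyclic connected components. One of them has positive dimension, contrary to \eqref{eq:star}.
\end{proof}

\begin{example}\label{ex:igusa}
Let $\kk$ be algebraically closed of characteristic $p$, and let a finite $p$-group $H$ act freely on an abelian variety $T$. Then $T/H$ is strongly NSSI. Indeed, the fundamental group of a $1$-acyclic scheme $Z$ has no quotient $\ZZ/p$, so every morphism $Z\to T/H$ lifts to $T$. The lift is constant, since a nonconstant map from a smooth proper curve to $T$ is nonzero on $H^1_\et(-,\QQ_\ell)$.

For instance, let $p=2$, and let $E$ be an ordinary elliptic curve with a point $t$ of order two. Following Igusa's construction \cite{Igu54}, let $H=(\ZZ/2)^2$ act on $E^3$ by the commuting involutions
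\[
(x,y,z)\mapsto(x+t,-y,-z),\qquad(x,y,z)\mapsto(-x,y+t,-z+t).
\]
Each nontrivial element translates one coordinate by $t$, so the action is free. There are no invariants in $H^1_\et(E^3,\QQ_\ell)$. Thus $E^3/H$ is a smooth projective NSSI threefold with zero first Betti number and trivial Albanese variety. In characteristic zero the same formulas give a threefold which is not NSSI, by the next theorem.
\end{example}

\section{Schemes which are not strongly NSSI}\label{sec:converse}

In this section, we show that the criterion is sharp in characteristic zero. When \eqref{eq:star} fails, we construct a sheaf of algebras with infinite support whose free module of rank one is an exceptional object.

For $Y$ of finite type it suffices to test \eqref{eq:star} with $K=\bar\kk$. Indeed, a nonconstant morphism $Z\to Y_K$ spreads out to a proper family over a $\bar\kk$-variety. By constructibility and proper base change, a general closed member is again $1$-acyclic, and its map to $Y_{\bar\kk}$ is nonconstant.

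\begin{proposition}\label{prop:algebra}
Let $\kk$ have characteristic zero, and let $Y$ be a separated scheme of finite type which does not satisfy \eqref{eq:star}. Then there is an algebra $\mR$ in $\Dqc(Y)$ such that $\mR\in\Dbcoh(Y)$, its support is proper of positive dimension, and $\RG(Y,\mR)$ is a finite field extension of $\kk$.
\end{proposition}

\begin{proof}
The geometric data chosen below over $\bar\kk$ are defined over a finite extension $\kk'$. The construction then works over $\kk'$, and we can push the result forward along $Y_{\kk'}\to Y$. So we assume $\kk=\bar\kk$.

\emph{Step 1: Reduction to dimension at most two.}
Let $g\colon Z\to Y$ be a nonconstant morphism from a $1$-acyclic scheme. Pullback along a proper surjection with connected fibers is injective on $H^1_\et$. Using the Stein factorization, we may therefore assume that $g$ is finite, and also that $Z$ is reduced.

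Suppose that $d=\dim Z\geq3$. Choose a smooth affine open subset $U\subset Z$ of pure dimension $d$ with $\dim(Z\setminus U)=d-1$. By Artin vanishing and Poincar\'e duality, $H^i_c(U,\QQ_\ell)=0$ for $i\leq2$. Hence $Z$ and $Z\setminus U$ have the same $H^0$ and $H^1$, and we may replace $Z$ by $Z\setminus U$. So we may assume $1\leq\dim Z\leq2$.

\emph{Step 2: An algebra without first cohomology.}
Choose a reduced closed subscheme $W_0\subset Z$ of dimension at most one whose complement is smooth of pure dimension two, or empty. Choose a smooth projective surface $S$, possibly disconnected or empty, and a morphism $S\to Z$ which is an isomorphism over $Z\setminus W_0$, such that the reduced preimage $C$ of $W_0$ is a normal crossing divisor. The map $C\to W_0$ lifts to the seminormalization $W$ of $W_0$. Let $\pi\colon S\to Y$ and $w\colon W\to Y$ be the induced maps, and form the homotopy fiber product of algebras
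\[
\mR_0=\pi_*\OO_S\times_{\pi_*\OO_C}w_*\OO_W.
\]

We claim that $H^0(Y,\mR_0)=\kk$ and $H^1(Y,\mR_0)=0$. By the Lefschetz principle we may check this over $\CC$. Smooth varieties and seminormal curves have Du Bois singularities. So for each of $S$, $C$, $W$, the natural map $H^i(-,\CC)\to H^i(-,\OO)$ identifies its target with the quotient $\mathrm{gr}^0_F$ of the Hodge filtration; see \cite{DB81} or \cite[Chapter~6]{Kol13}. Apply $\mathrm{gr}^0_F$ to the exact sequence of mixed Hodge structures
\[
\cdots\to H^i(Z)\to H^i(S)\oplus H^i(W)\to H^i(C)\to H^{i+1}(Z)\to\cdots
\]
and compare with the long exact sequence for $\mR_0$. We get $\dim H^i(Y,\mR_0)=\dim\mathrm{gr}^0_FH^i(Z,\CC)$, which proves the claim.

The triangle $\pi_*\OO_S(-C)\to\mR_0\to w_*\OO_W$ shows, in addition, that $H^i(Y,\mR_0)=0$ for $i\neq0,2$ and that $H^2(S,\OO_S(-C))\to H^2(Y,\mR_0)$ is surjective. If $S$ is empty, we take $\mR=\mR_0=w_*\OO_W$. Otherwise it remains to remove $H^2$.

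\emph{Step 3: A line bundle whose sections match $H^2$.}
Choose a finite set $\Sigma\subset S$ such that evaluation at $\Sigma$ is injective on $H^0(\omega_S(C))$. Let $L$ be a line bundle so ample that $H^{>0}(L)=0$ and $H^0(L)\to L|_\Sigma$ is surjective. After trivializing the fibers, the sum of the evaluations at the points of $\Sigma$ defines a class
\[
e\in H^0(L\otimes\omega_S(C))^\vee\simeq\operatorname{Ext}^2(L,\OO_S(-C)).
\]
The induced map $H^0(L)\to H^2(\OO_S(-C))\simeq H^0(\omega_S(C))^\vee$ is a composition of two surjections, through $\kk^\Sigma$. We obtain a surjection $H^0(L)\to H^2(Y,\mR_0)$. Call its kernel $N$.

Choose a set $\Xi\subset S\setminus C$ of $\dim N$ points such that $N\to L|_\Xi$ is an isomorphism. Then $L\otimes I_\Xi$ has no higher cohomology, and $H^0(L\otimes I_\Xi)\to H^2(Y,\mR_0)$ is an isomorphism. Let $\sigma\colon\widetilde S\to S$ be the blow-up of $\Xi$, with exceptional divisor $\Delta$, and put $\widetilde L=\sigma^*L(-\Delta)$. Then $\sigma_*\widetilde L\simeq L\otimes I_\Xi$. Replace $S$ by $\widetilde S$, $L$ by $\widetilde L$, and $e$ by the restriction of $\sigma^*e$ to $\widetilde L$. This does not change $\mR_0$. We have arranged that the composition
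\begin{equation}\label{eq:attach}
\pi_*L[-2]\xrightarrow{\ e\ }\pi_*\OO_S(-C)\longrightarrow\mR_0
\end{equation}
identifies the global cohomology of its source with $H^2(Y,\mR_0)$.

\emph{Step 4: The algebra $\mR$.}
Let $\mK$ be the cone of $L[-2]\xrightarrow{e}\OO_S(-C)\to\OO_S$. It comes with maps $\OO_S\to\mK\to\OO_C$ whose composition is the restriction, and the fiber of the second map is $\cone(e)$.

Consider the free commutative $\OO_S$-algebra on the pointed object $\OO_S\to\mK$. Locally the pointing splits, and the algebra is $\operatorname{Sym}(L[-1])$. This equals $\OO_S\oplus L[-1]$, since the characteristic is zero and $L$ has rank one. So the canonical map from $\mK$ to this free algebra is an isomorphism. Thus $\mK$ is a commutative algebra, and by the universal property $\mK\to\OO_C$ is a map of algebras. Put
\[
\mR=\pi_*\mK\times_{\pi_*\OO_C}w_*\OO_W.
\]
The natural map $\mR_0\to\mR$ is compatible with the projections to $w_*\OO_W$. On the fibers of these projections it is the pushforward of $\OO_S(-C)\to\cone(e)$. Hence $\mR$ is the cone of \eqref{eq:attach}, and $\RG(Y,\mR)=\kk$.

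The complex $\mR$ is bounded and coherent, and it is supported in $g(Z)$. Near a general point of $\pi(S)$ it is the pushforward of $\mK$ under a finite morphism, so it is nonzero there.
\end{proof}

\begin{theorem}[= Theorem~\ref{thm:criterion}(2)]\label{impl:converse}
Let $Y$ be a separated scheme of finite type over a field of characteristic zero. Then $Y$ is strongly NSSI if and only if it satisfies \eqref{eq:star}. If $Y$ is smooth, this is equivalent to $Y$ being NSSI.
\end{theorem}

\begin{proof}
By Theorem~\ref{impl:criterion} and Lemma~\ref{lem:examples}, condition \eqref{eq:star} implies both properties. Suppose that it fails, and take $\mR$ from Proposition~\ref{prop:algebra}. Let $\fD$ be the thick subcategory of $\mR$-modules generated by the objects $\mR\otimes F$ with $F\in\Perf(Y)$. It is $\Perf(Y)$-linear, and it has a classical generator because $\Perf(Y)$ does. We have
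\[
\sHom(\mR\otimes F_1,\mR\otimes F_2)\simeq\mR\otimes F_1^\vee\otimes F_2.
\]
These complexes are bounded and coherent with proper support, so $\fD$ is proper over $\kk$, and hence residually proper. If $Y$ is smooth, they are perfect, so $\fD$ is also proper over $Y$.

The derived endomorphism algebra of the object $\mR$ is the field $\RG(Y,\mR)$. Since $\fD$ is proper over $\kk$, the finite sums of shifts of $\mR$ form an admissible subcategory $\mA$. All its nonzero objects have infinite support. If $Q$ is a perfect complex whose support is one closed point of $\supp\mR$, then $\mR\cdot Q$ is nonzero with finite support. So $\mA$ is not $Y$-linear.
\end{proof}

As a consequence, the strong property obeys a fibration theorem that needs none of the flatness, properness and regularity assumptions of \cite[Theorem~1.5]{Pir23}.

\begin{corollary}
Let $Y\to B$ be a morphism of separated schemes of finite type over a field of characteristic zero. If $B$ and the fibers over its closed points are strongly NSSI, then so is $Y$.
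\end{corollary}

\begin{proof}
By Theorem~\ref{impl:converse}, a morphism from a $1$-acyclic scheme to $Y_{\bar\kk}$ has a single point as its image in $B_{\bar\kk}$. Its reduction therefore factors through a fiber, and it is constant.
\end{proof}

We finish by showing that for singular schemes NSSI is strictly weaker than strongly NSSI.

\begin{example}\label{ex:ribbon}
Let $Y$ be the split square-zero thickening of $\PP^1$ by the ideal $\OO(1)$. It is not strongly NSSI, since $\langle\OO\rangle\subset\Perf(\PP^1)$ is not $Y$-linear. To see that it is NSSI, it suffices to show that every acyclic $F\in\Perf(Y)$ is zero, as this applies to $\sHom(B,A)$ for $B\in\mB$ and $A\in\mA$.

Since $\dim Y=1$, all the sheaves $\mathcal{H}^j(F)$ are acyclic. Let $E^j$ be the cohomology sheaves of the bounded complex $F\otimes\OO_{\PP^1}$. There are exact sequences
\[
\mathcal{H}^j(F)\longrightarrow E^j\longrightarrow E^{j+1}(1)\longrightarrow\mathcal{H}^{j+1}(F).
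\]
If $H^1(E^{j+1})=0$, then $E^{j+1}(1)$ is globally generated, so the last map is zero. Then $E^j$ surjects onto $E^{j+1}(1)$, and $H^1(E^j)=0$. By descending induction this holds for all $j$. Since $E^j=0$ for $j\ll0$, all the $E^j$ vanish, and $F=0$.
\end{example}

\begin{thebibliography}{BVdB03}

\bibitem[AJL99]{AJL99}
L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and J.~Lipman, \emph{Duality and flat base change on formal schemes}, in: Studies in duality on Noetherian formal schemes and non-Noetherian ordinary schemes, Contemp.\ Math., vol.~244, Amer.\ Math.\ Soc., 1999.

\bibitem[BDN24]{BDN24}
P.~Belmans, A.~Demleitner, and P.~N\'u\~nez, \emph{The Albanese morphism for hyperelliptic varieties}, arXiv:2411.14814.

\bibitem[BVdB03]{BVdB03}
A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc.\ Math.\ J.\ \textbf{3} (2003), 1--36.

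\bibitem[Bri99]{Bri99}
T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull.\ London Math.\ Soc.\ \textbf{31} (1999), 25--34.

\bibitem[DB81]{DB81}
Ph.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull.\ Soc.\ Math.\ France \textbf{109} (1981), 41--81.

\bibitem[Igu54]{Igu54}
J.~Igusa, \emph{On the structure of a certain class of Kaehler varieties}, Amer.\ J.\ Math.\ \textbf{76} (1954), 669--678.

\bibitem[KO15]{KO15}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, with the collaboration of S.~Kov\'acs, Cambridge Tracts in Math., vol.~200, Cambridge Univ.\ Press, 2013.

\bibitem[KS22]{KS22}
A.~Kuznetsov and E.~Shinder, \emph{Homologically finite-dimensional objects in triangulated categories}, arXiv:2211.09418.

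\bibitem[Lur]{Lur}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Muk81]{Muk81}
S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math.\ J.\ \textbf{81} (1981), 153--175.

\bibitem[Mur64]{Mur64}
J.\,P.~Murre, \emph{On contravariant functors from the category of preschemes over a field into the category of abelian groups}, Publ.\ Math.\ IH\'ES \textbf{23} (1964), 5--43.

\bibitem[Oka23]{Oka23}
S.~Okawa, \emph{Semiorthogonal indecomposability of minimal irregular surfaces}, arXiv:2304.14048.

\bibitem[Per19]{Per19}
A.~Perry, \emph{Noncommutative homological projective duality}, Adv.\ Math.\ \textbf{350} (2019), 877--972.

\bibitem[Pir23]{Pir23}
D.~Pirozhkov, \emph{Stably semiorthogonally indecomposable varieties}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{7} (2023), Article~11; corrected version with erratum, arXiv:2011.12743.

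\bibitem[Pir26]{Pir26}
D.~Pirozhkov, \emph{On the support of admissible subcategories}, arXiv:2605.28624.

\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck, and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math., vol.~225, Springer, 1971.

\bibitem[Sta]{Sta}
The Stacks Project Authors, \emph{Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TT90]{TT90}
R.\,W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr.\ Math., vol.~88, Birkh\"auser, 1990, 247--435.

\end{thebibliography}
\end{document}
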